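\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Rev}{{\sf Rev}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nearly Optimal Tacit Collusion among Strategic Arms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the strategic bandit model of Braverman, Mao, Schneider and Weinberg, in which the pulled arm decides how much of its reward to give the principal and the other arms see only who was pulled. Against a principal with regret $\delta$ over $T$ rounds, those authors gave an $O(\sqrt{KT\delta})$-Nash equilibrium for $K$ arms with revenue $O(\sqrt{KT\delta})$. It requires that the two best means be close and that the arms know the principal's algorithm. We show that:
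\begin{itemize}
\item For every fixed instance with positive means, both the equilibrium error and the revenue can be reduced to $O(\delta\sqrt{\log T})$. Against standard algorithms, this replaces $\tilde O(T^{3/4})$ by $\tilde O(T^{1/2})$. The arms need to know the regret bound, but not the algorithm.
\item The arms can enforce any division of the pulls that is individually rational for the best arm. This answers a question from the original paper.
\item The new rate is optimal up to the factor $\sqrt{\log T}$. If the bound must hold uniformly over all instances, the optimal rate is $\Theta(\sqrt{T\delta})$, with no further dependence on $K$.
\end{itemize}
\end{abstract}

\section{Introduction}

A regret guarantee compares a learner with the offers it received. When the offers come from self-interested agents, the agents can keep all of them low, and the guarantee is then worth little.

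Braverman, Mao, Schneider and Weinberg \cite{BMSW} made this precise for multi-armed bandits. In each of $T$ rounds, a \emph{principal} pulls one of $K$ arms. That arm draws a private reward, pays part of it to the principal, and keeps the rest. One may think of a buyer who repeatedly chooses among suppliers without knowing their costs. They showed that the arms can collude against any algorithm with low adversarial regret, even when no arm sees what the others pay.

Such collusion has a cost. The arms can influence the principal only by paying, and they can monitor each other only through the principal's choices. The cartel therefore leaks some revenue, and it leaves its members some room to cheat. In this paper we ask how small these two quantities can be, and which instances and market shares allow collusion at all.

\subsection{Our results}

Let $\mu_1\ge\dots\ge\mu_K$ be the mean rewards, and let $\delta$ be the principal's regret bound. We call a strategy profile \emph{$\varepsilon$-collusive} if it is an $\varepsilon$-Nash equilibrium and gives the principal expected revenue at most $\varepsilon$.

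The main theorem of \cite{BMSW} (Theorem 3.4 of the 2017 version) gives an $O(\sqrt{KT\delta})$-collusive profile when the regret bound holds with high probability. Its proof assumes that $\mu_1-\mu_2\le\mu_1/K$ and that rewards are never below $\sqrt{K\delta/T}$. It also assumes that each arm can compute its probability of being pulled next. Our results use none of these three assumptions.

\subsubsection{Collusion costs little more than the regret}

\begin{theorem}[informal restatement of Theorem \ref{thm:main}]\label{thm:intro1}
Fix any reward distributions with positive means, and any positive market shares $\pi_1,\dots,\pi_K$ with $\pi_1\mu_1>\mu_1-\mu_2$. There is one strategy profile that is $O(\delta\sqrt{\log T})$-collusive against every algorithm whose regret is at most $\delta$ with high probability. With probability $1-O(\delta/T)$, each arm $i$ is pulled $\pi_iT\pm O(\delta)$ times.
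\end{theorem}

For example, arms with means $1$, $0.1$ and $0.1$ can divide the pulls in the ratio $94:3:3$ and leave a principal running EXP3.P with revenue $\tilde O(\sqrt T)$. The authors of \cite{BMSW} obtained unequal shares for two arms, and asked whether $K$ arms can achieve an arbitrary partition of the market. Corollary \ref{cor:partition} settles this: the achievable partitions are exactly those with $\pi_1\mu_1\ge\mu_1-\mu_2$.

To see where the improvement comes from, suppose the cartel keeps every arm within $B$ pulls of its quota at all times. Moving the principal within $B$ rounds takes offers of order $\delta/B$. The total cost is then about $B+T\delta/B$, which is at least $\sqrt{T\delta}$. However, only the final counts matter to the arms. When $\tau$ rounds remain, the cartel can tolerate an imbalance proportional to $\tau$, because there is still time to correct it or to punish it. This suggests offers of order $\delta/\tau$, which sum to $O(\delta\log T)$.

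The obstacle is that regret is measured only from the first round. A principal who collects the corrective offers builds up negative regret, and may later use it to ignore the cartel. We prevent this by basing each offer on the recent \emph{change} in an arm's shortfall. A quadratic potential then controls the imbalance, the negative regret and the total payment together.

We also prove two variants. The first has no constants that depend on the instance. The second asks less of the principal's algorithm.

\begin{theorem}[informal restatement of Theorems \ref{thm:uniform} and \ref{thm:expected}]
Under a high-probability regret bound, every instance has a $10\sqrt{T\delta}$-collusive profile. If only the \emph{expected} regret is at most $\delta$, every fixed instance with positive means has an $O(\delta\log^2T)$-collusive profile.
\end{theorem}

\subsubsection{Low-regret mechanisms that limit collusion}

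We next show that these bounds leave little room for improvement.

\begin{theorem}[informal restatement of Theorems \ref{thm:lower1} and \ref{thm:lower2}]
Let $\delta$ be at least a large constant times $\sqrt{KT\log T}$. For every fixed instance with $\mu_1>0$, some algorithm with regret $\delta$ admits $\varepsilon$-collusive profiles only for $\varepsilon=\Omega(\delta)$. If $\mu_1\ge1/2$, this can be strengthened to $\varepsilon=\Omega(\min\{\delta/\mu_2,\sqrt{T\delta}\})$, with an absolute constant.
\end{theorem}

For two arms with $\mu_1\ge 1/2$, our upper and lower bounds agree within a factor $O(\sqrt{\log T})$ for every value of $\mu_2$ (Corollary \ref{cor:two}).

\subsection{Related work}

The closest work is \cite{BMSW}. We take from it the model and the outline of the equilibrium: small offers steer the principal towards a quota, a large imbalance starts a price war, and the principal's regret bound limits the profit from deviating. Our contributions are the shrinking tolerance, the offer rules and their analysis, and the lower bounds.

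Ben Yahmed, Calauz\`enes and Perchet \cite{BCP24} adapted the equilibrium of \cite{BMSW} to arms that exchange messages over a network in place of observing the history. They keep the rate $O(\sqrt{KT\delta})$ and the condition $\mu_1-\mu_2\le\mu_1/K$. We know of no better rate in the literature. Mechanisms that earn the second-highest mean appear in \cite{BMSW,BCP25}. Arms with other objectives or less information are studied in \cite{FPX,ESS}.

Zhang et al.\ \cite{Zhang} use payments to steer no-regret learners to a pure equilibrium of a normal-form game, at total cost $O(\sqrt{T\delta})$. Our Theorem \ref{thm:uniform} balances a constant bonus against the regret in the same way, as does \cite{BMSW}. Deng, Schneider and Sivan \cite{DSS} study a single optimizer facing a no-regret learner.

Several other ingredients have older roots. Radner \cite{Radner} used trigger strategies to obtain collusive approximate equilibria over a finite horizon. Skrzypacz and Hopenhayn \cite{SH} study collusion in auctions where only the winner's identity is public. Tracking the remaining quota divided by the remaining time is familiar from re-solving methods in revenue management \cite{JK}. The appendix uses a multiplicative update of the form analyzed by Cesa-Bianchi, Mansour and Stoltz \cite{CMS}.

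\subsection{Open Problems and Future Directions}

We do not know whether the factor $\sqrt{\log T}$ is necessary. For more than two arms, we also do not know the best dependence of Theorem \ref{thm:main} on $K$ and on the smallest mean.

As in \cite{BMSW}, our equilibria are approximate, and we make no claim that their threats are credible off the equilibrium path. Our lower bounds apply to the sum of the error and the revenue. They leave open whether every low-regret algorithm has an \emph{exact} equilibrium with revenue $o(T)$.

\section{Preliminaries}

Throughout, $2\le K\le T$, $T\ge3$ and $\sqrt{T\ln T}\le\delta\le T$. The same lower bound on $\delta$ is assumed in \cite{BMSW}. We write $\|\cdot\|$ for the Euclidean norm and $e_i$ for the $i$th unit vector. From now on, $O(\cdot)$ and $\Omega(\cdot)$ hide only absolute constants.

\subsection{Classic Multi-Armed Bandits}

In round $t$, an adaptive and possibly randomized adversary chooses rewards $w_{i,t}\in[0,1]$. Simultaneously the principal chooses an arm $I_t$, and then receives and observes $w_{I_t,t}$. Let $c_{i,t}$ count the pulls of arm $i$ in the first $t$ rounds, and let
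\[
\hat R_{i,t}=\sum_{s\le t}(w_{i,s}-w_{I_s,s}).
\]

\begin{definition}[Low regret]
A mechanism $M$ is \emph{$\delta$-low regret} if $\E[\max_i\hat R_{i,T}]\le\delta$ against every adversary. It is \emph{$(\rho,\delta)$-low regret} if $\Pr[\max_i\hat R_{i,T}>\delta]\le\rho$ against every adversary.
\end{definition}

Both guarantees remain true with $T$ replaced by a stopping time $\nu\le T$ of the adversary's history, since the adversary may set all rewards to zero after $\nu$. We will take $\rho=\delta/T$, a weaker requirement than the $\rho\le T^{-2}$ of \cite{BMSW}. A $(\delta/T,\delta)$-low regret mechanism is also $2\delta$-low regret.

For any horizon $n$ and any $\rho\in(0,1)$, a suitably tuned EXP3.P \cite{ACFS} is $(\rho,\,5.15\sqrt{nK\ln(K/\rho)})$-low regret \cite[Section 3.2]{BC}. We need this only in Section \ref{sec:positive}.

\subsection{Strategic Multi-Armed Bandits}

An \emph{instance} consists of distributions $D_1,\dots,D_K$ on $[0,1]$, with means $\mu_1\ge\dots\ge\mu_K$ known to the arms. If arm $i$ is pulled in round $t$, it sees a fresh value $v_{i,t}\sim D_i$ and pays the principal some $w_{i,t}\in[0,v_{i,t}]$. The other arms learn only $I_t$. In the terms of \cite{BMSW}, this is the tacit observational model with restricted payments. The utility of arm $i$ and the principal's revenue are
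\[
u_i=\E\Big[\sum_t(v_{i,t}-w_{i,t})\1_{I_t=i}\Big],\qquad \Rev=\E\Big[\sum_tw_{I_t,t}\Big].
\]

For the analysis, we draw $v_{i,t}$ for every arm and let $w_{i,t}$ be what arm $i$ would pay if pulled. Given the past, $I_t$ is independent of these values and payments. Every strategy profile is therefore an adaptive adversary, and the regret guarantees apply to it.

\begin{definition}[Collusive profile]
A profile is an \emph{$\varepsilon$-Nash equilibrium} if no arm can raise its utility by more than $\varepsilon$ by changing its own strategy. It is \emph{$\varepsilon$-collusive} if in addition $\Rev\le\varepsilon$.
\end{definition}

Let $g_1=\mu_1-\mu_2$, and let $g_i=0$ for $i\ge2$. These are the per-round profits of the arms under open competition.

\begin{definition}[Margin]
Suppose $\mu_K>0$. A \emph{partition} is a probability vector $\pi\in\mathbb R^K$. Its \emph{margin} is $r=\min_i(\pi_i-g_i/\mu_i)$.
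\end{definition}

The numbers $\pi_i-g_i/\mu_i$ sum to $\mu_2/\mu_1$. Hence $r\le\mu_2/(K\mu_1)\le1/2$, and some partition has margin exactly $\mu_2/(K\mu_1)$. Also, $r\le\pi_i$ for all $i$.

\section{Negative Results}

This section contains the results that are negative for the principal. We first describe the common form of our equilibria, then give a short construction that covers all instances, and then prove the main theorem.

\subsection{Cartels and Price Wars}

\begin{definition}[Cartel]
A \emph{cartel} consists of a stopping time $\sigma\in\{0,\dots,T\}$ of the sequence of pulls, and \emph{offers} $x_{i,t}\in[0,\mu_i]$ determined by $I_1,\dots,I_{t-1}$. The rounds $t>\sigma$ form the \emph{price war}, in which
\[
x_{i,t}=p_i:=\min\{\mu_i,2\mu_2\}.
\]
Arm $i$ \emph{follows} the cartel by paying $w_{i,t}=x_{i,t}v_{i,t}/\mu_i$, or $0$ if $\mu_i=0$.
\end{definition}

These payments are feasible, and their conditional means given the past and $I_t$ are the offers. So when all arms follow the cartel,
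\begin{equation}\label{eq:nominal}
u_i=\E\Big[\sum_t(\mu_i-x_{i,t})\1_{I_t=i}\Big],\qquad \Rev=\E\Big[\sum_tx_{I_t,t}\Big],
\end{equation}
and both sums always lie in $[0,T]$. Define the \emph{public regret} $R_{i,t}=\sum_{s\le t}(x_{i,s}-x_{I_s,s})$. It is a function of the pulls alone, so it is defined even when an arm deviates.

\begin{lemma}\label{lem:public}
Suppose all arms follow a cartel, and let $\nu\le T$ be a stopping time of the pulls. If $M$ is $(\delta/T,\delta)$-low regret, then $\Pr[\max_iR_{i,\nu}>5\delta]\le2\delta/T$. If $M$ is $\delta$-low regret, then $\E[\max_iR_{i,\nu}]\le7\delta$.
\end{lemma}

\begin{proof}
The process $R_{i,t\wedge\nu}-\hat R_{i,t\wedge\nu}$ is a martingale with increments in $[-2,2]$. By Azuma's inequality, its final value exceeds $4\delta$ with probability at most $e^{-2\delta^2/T}\le T^{-2}$. So $\max_i(R_{i,\nu}-\hat R_{i,\nu})$ exceeds $4\delta$ with probability at most $1/T$. It never exceeds $2T$, so its mean is at most $4\delta+2\le6\delta$. Both claims now follow from the regret guarantee at time $\nu$.
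\end{proof}

Let $\Good$ be the event that $R_{i,\sigma}\le5\delta$ and $R_{i,T}\le5\delta$ for all $i$. If $M$ is $(\delta/T,\delta)$-low regret and all arms follow the cartel, then $\Pr[\Good]\ge1-4\delta/T$. The failure of $\Good$ thus affects our estimates of \eqref{eq:nominal} by at most $4\delta$.

\begin{lemma}\label{lem:deviation}
Let $M$ be $2\delta$-low regret. Suppose arm $i$ plays any strategy and the other arms follow a cartel. Let $j=2$ if $i=1$, and $j=1$ otherwise. Then
\[
u_i\le\E\big[\mu_ic_{i,\sigma}+g_i(T-\sigma)-R_{j,\sigma}\big]+2\delta .
\]
\end{lemma}

\begin{proof}
Let $P$ be the total amount arm $i$ pays, and let $n$ be its number of pulls after time $\sigma$. Since the other arms follow the cartel,
\[
2\delta\ge\E[\hat R_{j,T}]=\E\Big[\sum_t\big(x_{j,t}-x_{I_t,t}\1_{I_t\ne i}\big)-P\Big].
\]
The rounds $t\le\sigma$ contribute at least $R_{j,\sigma}$ to the sum. The later rounds contribute at least $p_jn$, because $p_j=\max_{k\ne i}p_k$. Therefore $\E[P]\ge\E[R_{j,\sigma}+p_jn]-2\delta$. Substitute this into $u_i=\E[\mu_i(c_{i,\sigma}+n)-P]$, and use $\mu_i-p_j\le g_i$ and $n\le T-\sigma$.
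\end{proof}

\subsection{Arbitrary Distributions}

The simplest cartel gives the whole market to the best arm. This already removes the conditions on the distributions, along with the factor $\sqrt K$.

\begin{theorem}\label{thm:uniform}
Every instance has a profile that is $10\sqrt{T\delta}$-collusive against every $(\delta/T,\delta)$-low regret mechanism.
\end{theorem}

\begin{proof}
Let $\theta=\sqrt{\delta/T}$. If $\mu_1\le\theta$, no arm can earn more than $\sqrt{T\delta}$, and the profile in which nobody pays will do. Otherwise, let arm 1 offer $\theta$ and the other arms offer $0$ up to time $\sigma$. Here $\sigma$ is the first $t$ with $t-c_{1,t}>B:=5\delta/\theta$, or $T$ if there is no such $t$. Note that $R_{1,\sigma}=\theta(\sigma-c_{1,\sigma})\ge0$.

Suppose all arms follow this cartel. On $\Good$ we have $\sigma-c_{1,\sigma}\le B$, and so $\sigma=T$. Hence $\Rev\le\theta T+4\delta\le5\sqrt{T\delta}$ and
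\[
u_1\ge\mu_1T-B-\theta T-4\delta\ge\mu_1T-10\sqrt{T\delta}.
\]
No strategy earns arm 1 more than $\mu_1T$. If an arm $i\ne1$ deviates, then $c_{i,\sigma}\le B+1$, and Lemma \ref{lem:deviation} bounds its utility by $B+1+2\delta\le8\sqrt{T\delta}$.
\end{proof}

\subsection{Arbitrary Partitions at Nearly Optimal Cost}

Write $\Lambda=1+\ln(T/\delta)$.

\begin{theorem}\label{thm:main}
Consider any instance with $\mu_K>0$ and any partition $\pi$ with margin $r>0$. There is a profile, depending only on $T$, $\delta$, $\pi$ and the means, that is $\varepsilon$-collusive against every $(\delta/T,\delta)$-low regret mechanism, where
\[
\varepsilon=O\Big(\frac\delta r\Big(\sqrt\Lambda+\frac{\mu_2}{\mu_K}\Big)\Big).
\]
With probability at least $1-4\delta/T$, we have $|c_{i,T}-\pi_iT|=O(\delta/(r\mu_K))$ for every arm $i$.
\end{theorem}

\begin{proof}
We may assume $\delta/r\le T$, since otherwise the claims are trivial. Then $\delta r\ge\delta^2/T\ge1$.

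Let $\tau_t=T-t$. For $t<T$, define
\[
\lambda_{i,t}=\frac{\pi_iT-c_{i,t}}{\tau_t},
\]
the share of the remaining rounds that arm $i$ needs in order to meet its quota. We have $\lambda_0=\pi$, the coordinates of $\lambda_t$ sum to $1$, and
\begin{equation}\label{eq:step}
\tau_t(\lambda_t-\lambda_{t-1})=\lambda_{t-1}-e_{I_t}.
\end{equation}
The cartel is as follows.
\begin{enumerate}
\item Set $\Delta=320\delta/r^2$ and $H=\lceil\Delta r/\mu_K\rceil$. Since $\delta r\ge1$, we have $H\ge320/r^2$.
\item Keep a moving average $y_t$ of $\lambda_t$. With $z_t=\lambda_t-y_t$ and $\eta_t=2/\tau_t$, it is given by
\[
y_0=\pi,\qquad y_t=y_{t-1}+\eta_tz_{t-1}.
\]
\item Let $\Phi_t=\frac12\|y_t-\pi\|^2+\|z_t\|^2$. Let $\sigma$ be the first $t\ge0$ with $\tau_t\le H$ or $\Phi_t\ge r^2/16$.
\item In round $t\le\sigma$, arm $i$ offers
\[
x_{i,t}=\Delta\eta_t\big(z_{i,t-1}-\min_kz_{k,t-1}\big).
\]
\end{enumerate}
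The coordinates of $y_t$ also sum to $1$, and $\tau_t\ge H$ for $1\le t\le\sigma$. For $t\le\sigma$, put
\[
F_t=\sum_{s=1}^t\eta_s\|z_{s-1}\|^2,\qquad N_t=\sum_{s=1}^t\|z_s-z_{s-1}\|^2.
\]

We will show that arm $i$ earns nearly $\mu_i\pi_iT$ by following the cartel, and not much more by deviating. The next two lemmas hold for \emph{every} sequence of pulls, so they serve both parts.

\begin{lemma}\label{lem:feasible}
For $t\le\sigma$, both $\lambda_t$ and $y_t$ lie within distance $r/2$ of $\pi$, and hence are probability vectors. Moreover, $N_\sigma\le r^2/32$, and the offers up to time $\sigma$ satisfy
\[
0\le x_{i,t}\le\sqrt2\,\Delta\eta_t\|z_{t-1}\|\le\mu_K .
\]
\end{lemma}

\begin{proof}
The first claim is clear for $t=0$. Let $1\le t\le\sigma$, so that $\Phi_{t-1}<r^2/16$. Then $\|z_{t-1}\|\le r/4$, and by Cauchy--Schwarz
\[
\|y_{t-1}-\pi\|+\|z_{t-1}\|\le\sqrt{3\Phi_{t-1}}\le0.44r.
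\]
Thus $y_{t-1}$ and $\lambda_{t-1}$ are within $0.44r$ of $\pi$, and $\lambda_{t-1}$ is a probability vector. By \eqref{eq:step}, $\|\lambda_t-\lambda_{t-1}\|\le\sqrt2/\tau_t$. Also $\|y_t-y_{t-1}\|\le1/(4\tau_t)$. Both steps are shorter than $2/H\le0.01r$, which proves the first claim. They also give $\|z_t-z_{t-1}\|\le2/\tau_t$, so
\[
N_\sigma\le\sum_{m\ge H}4/m^2\le8/H\le r^2/32.
\]
Finally, two coordinates of a vector $z$ differ by at most $\sqrt2\|z\|$, and $\sqrt2\,\Delta\eta_t\|z_{t-1}\|\le\Delta r/H\le\mu_K$.
\end{proof}

\begin{lemma}\label{lem:potential}
We have
\begin{equation}\label{eq:key}
\ip{y_\sigma}{R_\sigma}\ge\Delta(\Phi_\sigma+F_\sigma)-10\delta .
\end{equation}
Furthermore, $R_{j,\sigma}\ge-\Delta r-10\delta$ for every arm $j$.
\end{lemma}

\begin{proof}
Let $V_t=\sum_{s=1}^t\eta_sz_{I_s,s-1}$. The common term in the offers cancels from the public regret, so for $t\le\sigma$,
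\begin{equation}\label{eq:R}
R_{i,t}=\Delta(y_{i,t}-\pi_i-V_t).
\end{equation}
Fix $1\le t\le\sigma$, and abbreviate $y=y_{t-1}$, $z=z_{t-1}$ and $\eta=\eta_t$. By \eqref{eq:step},
\[
e_{I_t}=y+z-\tau_t\big((z_t-z)+\eta z\big).
\]
Take the inner product with $\eta z=y_t-y$, and use $\eta\tau_t=2$:
\begin{align*}
V_t-V_{t-1}&=\ip{y}{y_t-y}-\eta\|z\|^2-2\ip{z}{z_t-z}\\
&\le\tfrac12\big(\|y_t\|^2-\|y\|^2\big)-\eta\|z\|^2-\big(\|z_t\|^2-\|z\|^2\big)+\|z_t-z\|^2.
\end{align*}
Since $z_0=0$, summing over $t$ gives
\[
V_\sigma\le\tfrac12\big(\|y_\sigma\|^2-\|\pi\|^2\big)-F_\sigma-\|z_\sigma\|^2+N_\sigma .
\]
By \eqref{eq:R}, it follows that
\[
\ip{y_\sigma}{R_\sigma}=\Delta\big(\|y_\sigma\|^2-\ip{y_\sigma}{\pi}-V_\sigma\big)\ge\Delta(\Phi_\sigma+F_\sigma-N_\sigma).
\]
As $\Delta N_\sigma\le10\delta$, this proves \eqref{eq:key}. For the second claim, \eqref{eq:R} gives
\[
R_{j,\sigma}-\ip{y_\sigma}{R_\sigma}=\Delta\ip{e_j-y_\sigma}{y_\sigma-\pi}\ge-\Delta r,
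\]
because $\|e_j-y_\sigma\|\le\sqrt2$ and $\|y_\sigma-\pi\|\le r/2$.
\end{proof}

\emph{Market shares.} Suppose all arms follow the cartel and $\Good$ holds. Since $y_\sigma$ is a probability vector, the left side of \eqref{eq:key} is at most $5\delta$. Therefore
\begin{equation}\label{eq:small}
\Phi_\sigma+F_\sigma\le15\delta/\Delta=3r^2/64<r^2/16 .
\end{equation}
By the definition of $\sigma$, this forces $\tau_\sigma\le H$. Now $c_{i,\sigma}=\pi_iT-\lambda_{i,\sigma}\tau_\sigma$ with $\lambda_{i,\sigma}\in[0,1]$, and arm $i$ is pulled between $0$ and $\tau_\sigma$ more times. So $|c_{i,T}-\pi_iT|\le H$, which is the last claim of the theorem.

\emph{Revenue.} The numbers $\tau_1,\dots,\tau_\sigma$ are distinct integers in $[H,T]$, and $H\ge\delta$. Hence $\sum_{t\le\sigma}\eta_t\le2\Lambda$. On $\Good$, Lemma \ref{lem:feasible}, Cauchy--Schwarz and \eqref{eq:small} give
\[
\sum_{t\le\sigma}x_{I_t,t}\le\sqrt2\,\Delta\sum_{t\le\sigma}\eta_t\|z_{t-1}\|\le\sqrt2\,\Delta\sqrt{2\Lambda F_\sigma}\le\tfrac12\Delta r\sqrt\Lambda .
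\]
The price war adds at most $2\mu_2H$. So on $\Good$,
\[
\sum_{t\le T}x_{I_t,t}\le X:=\tfrac12\Delta r\sqrt\Lambda+2\mu_2H=O\Big(\frac\delta r\Big(\sqrt\Lambda+\frac{\mu_2}{\mu_K}\Big)\Big).
\]
It follows that $\Rev\le X+4\delta$.

\emph{Utility from following.} We bound $\mu_ic_{i,T}$ from below on $\Good$. There are two cases.
\begin{enumerate}
\item If $\mu_i\le2\mu_2$, then $\mu_ic_{i,T}\ge\mu_i\pi_iT-2\mu_2H$.
\item Otherwise $i=1$ and $\mu_1>2\mu_2$, so $y_{1,\sigma}\ge\pi_1-r/2\ge g_1/\mu_1>1/2$. By \eqref{eq:key} and the bounds $R_{k,\sigma}\le5\delta$, we get $y_{1,\sigma}R_{1,\sigma}\ge-15\delta$, and hence $R_{1,\sigma}\ge-30\delta$. In the price war, each round given to another arm adds at least $\mu_2$ to $R_1$, and no round decreases it. Since $R_{1,T}\le5\delta$, at most $35\delta/\mu_2$ of these rounds go to other arms. Thus
\[
c_{1,T}\ge c_{1,\sigma}+\tau_\sigma-35\delta/\mu_2\ge\pi_1T-35\delta/\mu_2.
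\]
As $\mu_1/\mu_2\le1/r$, we obtain $\mu_1c_{1,T}\ge\mu_1\pi_1T-35\delta/r$.
\end{enumerate}
In either case, \eqref{eq:nominal} yields
\begin{equation}\label{eq:follow}
u_i\ge\mu_i\pi_iT-2\mu_2H-35\delta/r-X-4\delta .
\end{equation}

\emph{Utility from deviating.} For every sequence of pulls, $\lambda_{i,\sigma}\ge\pi_i-r/2\ge g_i/\mu_i+r/2$. Consequently,
\begin{equation}\label{eq:ir}
\mu_ic_{i,\sigma}+g_i\tau_\sigma=\mu_i\pi_iT-(\mu_i\lambda_{i,\sigma}-g_i)\tau_\sigma\le\mu_i\pi_iT-\tfrac12r\mu_i\tau_\sigma .
\end{equation}
By Lemmas \ref{lem:deviation} and \ref{lem:potential}, no strategy earns arm $i$ more than $\mu_i\pi_iT+\Delta r+12\delta$. Comparing this with \eqref{eq:follow} completes the proof.
\end{proof}

We can now say exactly which partitions of the market are possible.

\begin{corollary}\label{cor:partition}
Fix an instance with $\mu_K>0$ and a partition $\pi$. For each $T$, let $M_T$ be $(\delta/T,\delta)$-low regret, where $\delta=o(T)$. There are $o(T)$-collusive profiles with $\E[c_{i,T}]/T\to\pi_i$ for all $i$ if and only if $\pi_1\mu_1\ge\mu_1-\mu_2$.
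\end{corollary}

\begin{proof}
Let $\theta=\sqrt{\delta/T}$, and let $\pi^*$ be a partition of margin $\mu_2/(K\mu_1)$. If $\pi_1\mu_1\ge g_1$, then $(1-\theta)\pi+\theta\pi^*$ has margin at least $\theta\mu_2/(K\mu_1)$. Apply Theorem \ref{thm:main} to this partition, and note that $\sqrt{T\delta\Lambda}=o(T)$.

For the converse, we may assume $g_1>0$ and take $T$ so large that $\theta\le g_1$. Let arm 1 deviate by always paying the fraction $(\mu_2+\theta)/\mu_1$ of its value. The conditional mean of any other arm's payment is at most $\mu_2$, so $\theta\,\E[T-c_{1,T}]\le\E[\hat R_{1,T}]\le2\delta$. The deviation therefore earns $g_1T-o(T)$. In an $o(T)$-Nash equilibrium, we must then have $\mu_1\E[c_{1,T}]\ge u_1\ge g_1T-o(T)$.
\end{proof}

If the regret is bounded only in expectation, the cartel above may start its price war too often. An exponential potential repairs this, at the price of further logarithmic factors and a worse dependence on the instance.

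\begin{theorem}\label{thm:expected}
Consider any instance with $\mu_K>0$ and any partition $\pi$ with margin $r>0$. There is a profile that is $\varepsilon$-collusive against every $\delta$-low regret mechanism, where $\varepsilon=O(\delta\ln^2T/(r^2\mu_K))$. It satisfies $\E|c_{i,T}-\pi_iT|\le\varepsilon$ for every $i$.
\end{theorem}

The proof is in Appendix \ref{app}.

\section{Positive Results}\label{sec:positive}

We now construct low-regret mechanisms under which the equilibrium error and the revenue cannot both be small. Their purpose is to show that the preceding bounds are nearly tight, so we allow them to depend on $\mu_1$ and $\mu_2$.

In this section we assume $\delta\ge840\sqrt{KT\ln T}$, and we set $\delta_0=\delta/70$. Since $\ln(4KT^2)\le5\ln T$, EXP3.P can be tuned to be $(T^{-2}/4,\delta_0)$-low regret for any horizon up to $T$. We always use this tuning.

\subsection{Selling the Last Rounds}

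\begin{theorem}\label{thm:lower1}
For every instance with $\mu_1>0$, there is a $(T^{-2},\delta)$-low regret mechanism under which every $\varepsilon$-Nash equilibrium satisfies $\varepsilon+\Rev\ge\mu_1\lfloor\mu_1\delta/8\rfloor$.
\end{theorem}

\begin{proof}
Let $m=\lceil2/\mu_1\rceil$ and $n=\lfloor\mu_1\delta/8\rfloor$, so that $(m+1)n\le\delta/2$. We may assume $n\ge1$.

\begin{mechanism}\leavevmode
\begin{enumerate}
\item Run EXP3.P for $T-(m+1)n$ rounds.
\item Pull arm 1 for $n$ rounds, and let $P$ be its total payment in these rounds.
\item With probability $P/n$, give all of the last $mn$ rounds to arm 1. Otherwise give them to arm 2.
\end{enumerate}
\end{mechanism}

With probability at least $1-T^{-2}$, the regret is at most $\delta_0+\delta/2\le\delta$.

In steps 2 and 3, arm 1 earns at most $\mu_1n+(m\mu_1-1)\E[P]$, with equality if it pays nothing in step 3. Let it deviate by leaving step 1 unchanged, paying its full value in step 2, and paying nothing in step 3. This raises $\E[P]$ to $\mu_1n$. Since $m\mu_1-1\ge1$, the equilibrium must satisfy $\varepsilon\ge\mu_1n-\E[P]\ge\mu_1n-\Rev$.
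\end{proof}

\subsection{Taxing the Best Arm}

When $\mu_2$ is small, the principal can do better. Withholding pulls from arm 1 causes little regret while the offers are low, and arm 1 will pay to have it stopped.

\begin{theorem}\label{thm:lower2}
For every instance with $\mu_1\ge1/2$, there is a $(T^{-2},\delta)$-low regret mechanism under which every $\varepsilon$-Nash equilibrium satisfies
\[
\varepsilon+\Rev=\Omega\big(\min\{\delta/\mu_2,\sqrt{T\delta}\}\big).
\]
Here division by $\mu_2=0$ is read as $+\infty$.
\end{theorem}

\begin{proof}
Let $L=\lfloor\min\{T,\mu_1\delta_0/\mu_2^2\}\rfloor$ and $G=\sqrt{\mu_1L\delta_0}$. Then $G=\Theta(\min\{\delta/\mu_2,\sqrt{T\delta}\})$. If $G<64\delta_0$, the claim follows from Theorem \ref{thm:lower1}. So assume $G\ge64\delta_0$, and set
\[
\gamma=\frac{16\delta_0}{G}\le\frac14,\qquad\theta=\frac GL=\frac{\mu_1\delta_0}{G}.
\]
Our choices ensure that $\mu_2\le\theta\le\mu_1/64$.

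\begin{mechanism}\leavevmode
\begin{enumerate}
\item Run EXP3.P for $T-L$ rounds. Then start a fresh copy $A$ of EXP3.P for the last $L$ rounds, which form the \emph{final phase}.
\item Call a round of the final phase \emph{taxed} if the payments received earlier in that phase total less than $G$. Each taxed round is \emph{blocked} independently with probability $\gamma$.
\item In a blocked round, pull arm 2 and report reward $0$ to $A$. In any other round, pull the arm chosen by $A$ and report its payment to $A$.
\end{enumerate}
\end{mechanism}

\emph{Regret.} Fix any adversary. Let $b_t$ indicate a blocked round, and let $\nu$ be the last taxed round, which is a stopping time. Summing over the taxed rounds, define
\[
B_i=\sum_tb_tw_{i,t},\qquad U_i=\sum_t(1-b_t)w_{i,t}.
\]
Algorithm $A$ faces the adaptive rewards $(1-b_t)w_{i,t}$, and it collects at most $G+1$ by time $\nu$. So, except with probability $T^{-2}/4$, we have $U_i\le G+1+\delta_0$ for all $i$.

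For $w\in[0,1]$, convexity and $\gamma\le1/4$ give
\[
\gamma e^w+(1-\gamma)e^{-4\gamma w}\le1+(e-1)\gamma w-3(1-e^{-1})\gamma w\le1.
\]
Applying this in each taxed round shows that $\E[e^{B_i-4\gamma U_i}]\le1$. By Markov's inequality, $B_i\le4\gamma U_i+\delta_0$ for all $i$, except with probability $Ke^{-\delta_0}\le T^{-2}/4$. Together, the two bounds give $B_i\le67\delta_0$. The total regret is at most $\max_iB_i$ plus the regrets of the two copies of EXP3.P. With probability at least $1-T^{-2}$, it is therefore at most $69\delta_0\le\delta$.

\emph{Equilibria.} Define the \emph{loss} of arm 1 to be $\mu_1L$ minus its expected utility in the final phase. The loss equals its expected payment in that phase, plus $\mu_1$ times the expected number of rounds of that phase that it misses.

Fix an $\varepsilon$-Nash equilibrium. Let $q$ be the probability that the payments in the final phase total less than $G$, in which case all $L$ rounds are taxed. Then $\Rev\ge(1-q)G$, and the loss is at least $\mu_1\gamma Lq=16Gq$.

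Now let arm 1 deviate in the final phase only. It pays its full value until its payments in that phase reach $G$, and afterwards pays the fraction $2\theta/\mu_1$ of its value. Its loss has three parts.
\begin{enumerate}
\item Its expected payment is at most $G+1+2\theta L=3G+1$.
\item Since $\mu_2\le\theta$, each unblocked round that it misses adds at least $\theta$, in conditional expectation, to the regret of $A$ against arm 1. That regret has mean at most $2\delta_0$. These rounds therefore cost at most $2\mu_1\delta_0/\theta=2G$.
\item In taxed rounds arm 1 pays its full value, so its expected number of taxed pulls is at most $(G+1)/\mu_1$. By the previous item, the expected number of unblocked taxed rounds is then at most $(3G+1)/\mu_1$. The expected number of blocked rounds is $\gamma/(1-\gamma)\le1/3$ times as large. Blocked rounds therefore cost at most $G+1$.
\end{enumerate}
The loss after deviating is at most $6G+2\le8G$, whatever the other arms do. Hence $\varepsilon\ge16Gq-8G$. It follows that $\varepsilon+16\,\Rev\ge8G$, and so $\varepsilon+\Rev\ge G/2$.
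\end{proof}

Taking $\mu_2\le\sqrt{\delta/T}$ shows that Theorem \ref{thm:uniform} is optimal up to a constant factor, for any number of arms. For two arms, we also obtain the dependence on the instance.

\begin{corollary}\label{cor:two}
Let $K=2$ and $\mu_1\ge1/2$. Let $\varepsilon^*$ be the infimum of those $\varepsilon$ for which every $(T^{-2},\delta)$-low regret mechanism admits an $\varepsilon$-collusive profile. Then
\[
\Omega\big(\min\{\delta/\mu_2,\sqrt{T\delta}\}\big)\le\varepsilon^*\le O\big(\min\{\delta\sqrt\Lambda/\mu_2,\sqrt{T\delta}\}\big).
\]
\end{corollary}

\begin{proof}
The lower bound is Theorem \ref{thm:lower2}. For the upper bound, use Theorem \ref{thm:uniform} and, if $\mu_2>0$, Theorem \ref{thm:main} with $r=\mu_2/(2\mu_1)$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:expected}]
As before, we may assume $\delta/r\le T$, so that $K\le1/r\le\delta$. Define $\tau_t$ and $\lambda_t$ as in the proof of Theorem \ref{thm:main}. The cartel is now as follows.
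\begin{enumerate}
\item Set $\beta=2(1+\ln(2T))/r$, $H=\lceil2\beta^2\rceil$ and $\kappa=r\mu_K/4$.
\item Starting from $h_0=(1,\dots,1)$ and $Y_0=0$, let
\[
h_{i,t}=h_{i,t-1}\big(1-\beta(\lambda_{i,t}-\lambda_{i,t-1})\big),\qquad
a_t=\frac{Y_{t-1}-\beta h_{t-1}}{\tau_{t-1}},\qquad Y_t=Y_{t-1}-a_t .
\]
\item Let $W_t=\sum_ih_{i,t}$ and $Z_t=\beta W_t+\|Y_t\|_1$. Let $\sigma$ be the first $t\ge0$ with $\tau_t\le H$ or $Z_t\ge\kappa\tau_t$.
\item In round $t\le\sigma$, arm $i$ offers $x_{i,t}=a_{i,t}-\min_ka_{k,t}$.
\end{enumerate}
Note that $Y_t$ is a convex combination of $0,\beta h_0,\dots,\beta h_{t-1}$, with deterministic weights.

\begin{lemma}\label{lem:exp}
For every sequence of pulls and every $t\le\sigma$, we have $h_{i,t}>0$ and $\lambda_{i,t}\ge\pi_i-r/2$ for all $i$. Moreover, $\ip{\lambda_t}{R_t}=W_t-K$.
\end{lemma}

\begin{proof}
We use induction on $t$; the case $t=0$ is clear. Let $1\le t\le\sigma$. The vectors $\lambda_0,\dots,\lambda_{t-1}$ are probability vectors, so \eqref{eq:step} gives $|\lambda_{i,s}-\lambda_{i,s-1}|\le1/\tau_s\le1/(2\beta)$ for $s\le t$. We have $1-\xi\ge e^{-\xi-\xi^2}$ for $|\xi|\le1/2$, and $\beta^2\sum_{m\ge H}m^{-2}\le2\beta^2/H\le1$. Hence
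\[
h_{i,t}\ge\exp\big(\beta(\pi_i-\lambda_{i,t})-1\big)>0.
\]
Since $t-1<\sigma$, we also have $h_{i,t}\le2W_{t-1}\le2T$. Comparing the two bounds gives $\pi_i-\lambda_{i,t}\le r/2$.

For the identity, let $d=\lambda_t-\lambda_{t-1}$. The coordinates of $d$ sum to zero, and the coordinates of $R_t+Y_t$ are all equal. Using \eqref{eq:step},
\begin{align*}
\ip{\lambda_t}{R_t}-\ip{\lambda_{t-1}}{R_{t-1}}
&=\ip{d}{R_t}+\ip{\lambda_{t-1}-e_{I_t}}{a_t}=\ip{d}{\tau_ta_t-Y_t}\\
&=\ip{d}{\tau_{t-1}a_t-Y_{t-1}}=-\beta\ip{d}{h_{t-1}}=W_t-W_{t-1}.\qedhere
\end{align*}
\end{proof}

In particular $Y_t\ge0$. The offers up to time $\sigma$ are feasible, since $0\le x_{i,t}\le Z_{t-1}/\tau_{t-1}<\kappa\le\mu_K$.

\emph{Utility from deviating.} If $\sigma\ge1$, then
\[
\|Y_\sigma\|_1\le Z_{\sigma-1}\le\kappa\tau_{\sigma-1}\le\tfrac12r\mu_K\tau_\sigma .
\]
The resulting bound on $\|Y_\sigma\|_1$ also holds if $\sigma=0$. So for every arm $j$ and every sequence of pulls,
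\[
R_{j,\sigma}=\ip{\lambda_\sigma}{R_\sigma}+\ip{\lambda_\sigma}{Y_\sigma}-Y_{j,\sigma}\ge-K-\tfrac12r\mu_K\tau_\sigma .
\]
Inequality \eqref{eq:ir} holds by Lemma \ref{lem:exp}. Lemma \ref{lem:deviation} now shows that no strategy earns arm $i$ more than $\mu_i\pi_iT+K+2\delta\le\mu_i\pi_iT+3\delta$.

\emph{Revenue and utility from following.} Suppose all arms follow the cartel. By Lemmas \ref{lem:public} and \ref{lem:exp}, $\E[W_{t\wedge\sigma}]\le K+7\delta\le8\delta$ for every $t$. Since $W$ is positive, $\E[W_t\1_{t\le\sigma}]\le8\delta$. The representation of $Y_t$ as a convex combination then gives $\E[\|Y_t\|_1\1_{t\le\sigma}]\le8\beta\delta$. Therefore
\[
\E\Big[\sum_{t\le\sigma}x_{I_t,t}\Big]\le\sum_{t=0}^{T-1}\frac{\E[Z_t\1_{t<\sigma}]}{\tau_t}\le X:=16\beta\delta(1+\ln T).
\]
Next, $\|Y_\sigma\|_1\le\sum_{t<\sigma}\beta W_t/\tau_t$, so $\E[Z_\sigma]\le8\beta\delta(2+\ln T)$. By the definition of $\sigma$,
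\[
\E[\tau_\sigma]\le H+\frac{\E[Z_\sigma]}\kappa=O\Big(\frac{\delta\ln^2T}{r^2\mu_K}\Big).
\]
We always have $c_{i,\sigma}\ge\pi_iT-\tau_\sigma$ and $|c_{i,T}-\pi_iT|\le\tau_\sigma$. By \eqref{eq:nominal}, it follows that $\Rev\le X+\E[\tau_\sigma]$ and $u_i\ge\mu_i\pi_iT-X-\E[\tau_\sigma]$. Together with the bound on deviations, this proves the theorem.
\end{proof}

\end{document}
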